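\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\title{Isothermic surfaces with finite Laplace sequences}
\author{Claude}
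\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Discrete isothermic surfaces are the circular K\oe nigs nets. Affolter and Fairley bounded the length of a terminating Laplace sequence of a K\oe nigs net, and asked what happens for isothermic nets. Under a mild regularity assumption, we determine all isothermic nets with terminating Laplace sequence, for every length and in every dimension. Their family of flat connections splits, rationally in the spectral parameter, into one part for each coordinate direction, and the degree of the splitting gives the number of steps. In three-space the nets are governed by a hyperelliptic curve and one free function of one variable. Every length permitted for K\oe nigs nets occurs, so the bound of Affolter and Fairley is sharp for isothermic nets. We also classify the smooth isothermic surfaces in three-space with terminating Laplace sequence. This extends Darboux's surfaces with planar curvature lines from genus one to every genus.
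\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{isothermic net} \cite{BP96,BS08} is a map $P$ from $\Z^2$ to the sphere $\Sp^N\subset\RP^{N+1}$ which has representative vectors $y$ that solve a Moutard equation
\begin{equation}\label{eq:moutard}
y(i+1,j+1)-y(i,j)=a(i,j)\big(y(i+1,j)-y(i,j+1)\big).
\end{equation}
The quads of $P$ are planar, so opposite edges meet. The intersection points form two new nets with planar quads, and iteration produces the \emph{Laplace sequence} $\dots,P_{-1},P,P_1,\dots$ \cite{Dol97}. The sequence \emph{terminates} if one of its members collapses to a curve.

Isothermic nets are K\oe nigs nets. For these, Affolter and Fairley \cite{AF25a} proved that if $P_{-m}$ is Laplace degenerate, then the sequence ends at $P_{m+1}$ or earlier. They posed the problem of whether the sequence of an isothermic net is even shorter \cite[Section 8.1]{AF25a}. Behind this lies a more basic problem: which isothermic surfaces have a terminating Laplace sequence?

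We solve both problems. Every isothermic surface, discrete or smooth, carries a family of flat connections depending on a parameter $t$. Informally, our main result is the following.
\begin{quote}\centering\itshape
The isothermic surfaces with terminating Laplace sequence are those whose flat connections split, rationally in $t$, into one part for each curvature direction.
\end{quote}
At a single vertex, such a splitting is just a rational curve in a Grassmannian. Its degree is, up to one, the number of Laplace steps, and the net is constructed from this curve step by step. In $\Sp^3$ one of the two parts has rank two. One family of parameter lines is then governed by translations on the Jacobian of a hyperelliptic curve, while the other depends on a free function. We use the construction to show that the sequence can end at $P_{-m}$ and $P_{m'}$ whenever $|m-m'|\le1$. Hence the sequence of an isothermic net need not be shorter.

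For smooth surfaces in $\Sp^3$ the criterion is particularly simple. The equation of the curvature line net is integrable by Laplace's method \cite{Dar15} exactly when there is a polynomial Killing field $\xi\ne0$ with $\xi\wedge\xi=0$ (locally, on a dense open set).

The earlier classifications that we know of concern short sequences. Darboux described isothermic surfaces with a family of planar curvature lines by elliptic functions and one arbitrary function \cite{Dar83}. Spherical curvature lines are treated in \cite{Wen92,Ber01}. The tori in Darboux's class were classified in \cite{BHS23} and led to the first compact Bonnet pairs \cite{BHS21}. Isothermic nets with spherical parameter lines were determined by Hoffmann and Szewieczek \cite{HS24}, and nets with degenerate first Laplace transform are studied in \cite{KMT23}. Longer sequences have been investigated for nets in quadrics \cite{BF23} and for K\oe nigs nets \cite{AF25a,AF25b}, but not for nets that are both.

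Several of our tools come from other work. The flat connections and the Calapso transformation are standard \cite{BHRS08,BCHPR20}. Lifting a net to maximal dimension, which turns Goursat degeneracy into Laplace degeneracy, is the method of \cite{AF25a}. Our starting point is that the Calapso transforms, taken for all $t$ at once, form such a lift. The conjugacy of opposite Laplace transforms of a net in a quadric is classical, and its discrete version is due to \cite{BF23}. Splittings are related to the polynomial conserved quantities of \cite{BSa10,BHRS08} and the polynomial Killing fields of \cite{FP96,Bob99}. Eigenline bundles \cite{vMM79} and polynomial Pell equations as closing conditions \cite{DR19} are familiar from other integrable systems.

\subsection*{Plan of the paper}
Section~\ref{sec:basics} fixes notation, and Section~\ref{sec:results} states the results. Sections~\ref{sec:lift} and~\ref{sec:laplace} introduce the lift and compute its Laplace sequence. The classification is proved in Section~\ref{sec:term}. Section~\ref{sec:three} treats nets in $\Sp^3$, and Section~\ref{sec:smooth} treats smooth surfaces. Section~\ref{sec:outlook} contains some final comments.

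\section{The light cone and bundles on the projective line}\label{sec:basics}

Let $V=\R^{N+1,1}$ with $N\ge2$, and let $\Sp^N$ be the set of null lines in $V$. Two distinct null lines are never orthogonal, and three distinct null lines are linearly independent. Multivectors carry the inner product given by Gram determinants, and bivectors act on $V$ by $(a\wedge b)x=\ip ax b-\ip bx a$.

Put $R=\R[t]$ and $K=\R(t)$, and let $R_\infty\subset K$ be the ring of functions that are bounded at $\infty$. A \emph{lattice} $L$ in a finite-dimensional $K$-vector space $U$ is the $R$-span of a basis. It is determined by its localizations $L_\pi$ at the primes $\pi$ of $R$, and localization commutes with finite sums and intersections.

If $B\subset U$ is the $R_\infty$-span of a basis, then $(L,B)$ is a vector bundle on the projective line, with space of sections $L\cap B$. By the Birkhoff--Grothendieck theorem \cite{HM82}, there are a basis $e_k$ of $L$ and integers $d_k$ such that the $t^{d_k}e_k$ form a basis of $B$. The Euler characteristic $\chi(L,B)=\sum(d_k+1)$ has the following standard properties.
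\begin{itemize}
\item[(B1)] We have $\dim_\R(L\cap B)\ge\chi(L,B)$. If $L\cap B$ spans $U$ over $K$, then equality holds and $L\cap B$ generates $L$ over $R$.
\item[(B2)] Enlarging $L$ or $B$ by $k$ real dimensions raises $\chi$ by $k$. For a subspace $W\subset U$, the number $\chi(L,B)$ is the sum of $\chi(W\cap L,W\cap B)$ and the Euler characteristic of the image of $(L,B)$ in $U/W$.
\end{itemize}

Let $W$ be an $r$-dimensional $K$-subspace of $V(t)=V\otimes K$. The wedge product $\xi$ of a basis of $W\cap V[t]$ is a polynomial without complex zeros, unique up to a real factor. We call it the \emph{Pl\"ucker polynomial} of $W$, and we call $d=\deg\xi$ the \emph{degree} of $W$. It defines a rational curve $\tau\mapsto W(\tau)$ of $r$-dimensional subspaces of $V$. For finite $\tau$, the space $W(\tau)$ consists of the values of the elements of $W\cap V[t]$, and $W(\infty)$ consists of their leading coefficients. The Pl\"ucker polynomial of $W^\perp$ is the Hodge dual of $\xi$. The subbundle defined by $W$ has degree $-d$, so
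\begin{equation}\label{eq:degree}
\chi\big(W\cap V[t],\,W\cap t^{-1}R_\infty V\big)=-d.
\end{equation}

\section{Definitions and results}\label{sec:results}

We use the terminology of \cite{AF25a}. A \emph{Q-net} is a map from $\Z^2$ to a projective space with planar quads. It is \emph{non-degenerate} if any three vertices of a quad span a plane. In that case
\[
P_{-1}(i,j)=\big(P(i,j)\vee P(i+1,j)\big)\cap\big(P(i,j+1)\vee P(i+1,j+1)\big)
\]
is again a Q-net. The iterate $P_{-m}$ \emph{exists} if $P,\dots,P_{-m+1}$ are non-degenerate. For $m\ge1$, it is \emph{Laplace degenerate} if it exists and does not depend on $j$. It is \emph{Goursat degenerate} if it exists, does not depend on $i$, and satisfies $P_{-m}(i,j)\ne P_{-m}(i,j+1)$ everywhere. The same notions for $P_m$ are obtained by exchanging $i$ and $j$. \emph{Rows} and \emph{horizontal} edges run in the $i$-direction, and $o=(0,0)$.

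An \emph{isothermic net} is a non-degenerate Q-net $P\colon\Z^2\to\Sp^N$ with a fixed choice of representatives $y$ satisfying \eqref{eq:moutard}. The \emph{label} of an edge $pq$ is $\gamma=\ip{y_p}{y_q}\neq0$. It follows from \eqref{eq:moutard} that the edge from $(i,j)$ to $(i+1,j)$ has a label $\alpha_i$ independent of $j$, that the edge from $(i,j)$ to $(i,j+1)$ has a label $\beta_j$ independent of $i$, and that
\begin{equation}\label{eq:a}
a(i,j)=\frac{\alpha_i-\beta_j}{\ip{y(i+1,j)}{y(i,j+1)}}.
\end{equation}
In particular $\alpha_i\ne\beta_j$ for all $i,j$. The quads have cross-ratios $\alpha_i/\beta_j$.

For an edge $pq$ with label $\gamma$, define
\begin{equation}\label{eq:gamma}
\Gamma_{qp}(t)\,x=x-t\ip x{y_p}y_q+\frac{t}{1-t\gamma}\ip x{y_q}y_p .
\end{equation}
This isometry multiplies $y_q$ by $1-t\gamma$, divides $y_p$ by $1-t\gamma$, and fixes their orthogonal complement. The connection $\Gamma$ is flat \cite{BHRS08,BCHPR20}: the product $\Gamma_{qp}$ along a path from $p$ to $q$ depends only on the endpoints.

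\begin{definition}\label{def:regular}
A row or column \emph{folds back} if it contains two successive edges $pq$, $p'q'$ among those with a given label $\gamma$, in this order, such that $\Gamma_{p'q}(1/\gamma)P(p)=P(q')$. An isothermic net is \emph{regular} if each of the sequences $(\alpha_i)$, $(\beta_j)$ is injective or periodic, and no row or column folds back.
\end{definition}

Nets with pairwise distinct labels are regular. A net with constant cross-ratio, as in \cite{BP96}, is regular if and only if $P(i+2,j)\ne P(i,j)\ne P(i,j+2)$ everywhere.

\begin{definition}\label{def:splitting}
A family $W=(W_p)_{p\in\Z^2}$ of $r$-dimensional $K$-subspaces of $V(t)$ is \emph{parallel} if $W_q=\Gamma_{qp}W_p$. It is a \emph{splitting} of rank $r$ if moreover every oriented edge $pq$, with label $\gamma$, satisfies
\begin{equation}\label{eq:split}
y_q\in W_p(1/\gamma)\ \text{ if $pq$ is horizontal},\qquad
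y_q\in W_p(1/\gamma)^\perp\ \text{ if $pq$ is vertical}.
\end{equation}
Let $\xi_p$ be the Pl\"ucker polynomial of $W_p$ and $d_p$ its degree. The \emph{spectral polynomial} is $S=\ip{\xi_p}{\xi_p}$, and the \emph{type} is the pair $(m,m')$ with
\[
m=\begin{cases}d_p&\text{if }y_p\in W_p(\infty),\\ d_p+1&\text{otherwise,}\end{cases}
\qquad
m'=\begin{cases}d_p&\text{if }y_p\in W_p(\infty)^\perp,\\ d_p+1&\text{otherwise.}\end{cases}
\]
\end{definition}

By Lemma~\ref{lem:invariants}, neither the type nor $S$ (up to a positive factor) depends on $p$. Exchanging $i$ and $j$ replaces $W$ by $W^\perp$ and $(m,m')$ by $(m',m)$. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $P\colon\Z^2\to\Sp^N$ be a regular isothermic net.
\begin{enumerate}
\item If $P_{-m}$ is Laplace degenerate, or if $m\ge2$ and $P_{-m+1}$ is Goursat degenerate, then $P$ has a splitting of type $(m,m')$ for some $m'$.
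\item If $P$ has a splitting of type $(m,m')$, then $m,m'\ge1$, and each of $P_{-m}$ and $P_{m'}$ is Laplace degenerate provided that it exists. In particular, the Laplace sequence is finite.
\item If $P_{-m}$ and $P_{m'}$ are Laplace degenerate, then $P$ has a splitting of type $(m,m')$.
\end{enumerate}
The same holds for the Laplace sequence of a stereographic image of $P$ in $\R^N\subset\RP^N$.
\end{theorem}

The next theorem turns this characterization into a construction.

\begin{theorem}\label{thm:boundary}
Let $P$ be an isothermic net, let $W$ be a parallel family, and put $S=\ip{\xi_o}{\xi_o}$. Then $W$ is a splitting if and only if \eqref{eq:split} holds on the two coordinate axes. If $S(1/\gamma)\ne0$ for all labels $\gamma$, it suffices that \eqref{eq:split} holds for the edges of the axes that point away from $o$.
\end{theorem}

Thus we may choose a null vector $y_o$, a rational curve $W_o$ and the labels. We walk along the axes, pick each new point among the null lines allowed by \eqref{eq:split}, scale it to have the given label, and transport $W$ by \eqref{eq:gamma}. The remaining points are determined by \eqref{eq:moutard} and \eqref{eq:a}, as long as no quad degenerates. Every regular isothermic net with terminating Laplace sequence arises in this way.

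In $\Sp^3$ with $r=2$ and $S(1/\gamma)\ne0$, the null lines allowed by \eqref{eq:split} form a point pair for a horizontal edge and a circle for a vertical edge. Hence there is one free parameter for each new row. The horizontal direction is described as follows.

\begin{theorem}\label{thm:curve}
Let $P\colon\Z^2\to\Sp^3$ be a regular isothermic net with a splitting of type $(m,m')$. After exchanging $i$ and $j$ if necessary, the splitting has rank two. Moreover, $S\ne0$ and $\deg S\le m+m'-1$. Assume that the zeros of $S$ are simple and different from all $1/\alpha_i$, and let $C$ be the affine hyperelliptic curve $\mu^2=-S(t)$.
\begin{enumerate}
\item The polynomial vectors in $W_{(i,j)}$ form a line bundle $\cE_i$ on $C$ that does not depend on $j$. There are points $c_i,\bar c_i=(1/\alpha_i,\pm\mu_i)$ of $C$ such that $\cE_{i+1}=\cE_i(c_i-\bar c_i)$.
\item Let $m=m'$, $\deg S=2m-1$ and $\alpha_i=1$ for all $i$. If
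\[
A^2+D^2S=(1-t)^n
\]
for real polynomials with $D(0)=0$ and $A(1)\ne0$, then $P(i+n,j)=P(i,j)$ for all $i,j$.
\end{enumerate}
\end{theorem}

Part (ii) is a closing theorem of Poncelet type: the condition involves only $S$, and none of the free parameters. The next theorem answers the question of Affolter and Fairley.

\begin{theorem}\label{thm:sharp}
Let $m,m'\ge1$ and $|m-m'|\le1$. There is a regular isothermic net $P\colon\Z^2\to\Sp^3$ with negative cross-ratios, not contained in a $2$-sphere, such that $P_k$ is non-degenerate for $-m<k<m'$ and both $P_{-m}$ and $P_{m'}$ are Laplace degenerate. The same holds in $\R^3$.
\end{theorem}

\begin{remark}
For $m=m'=2$ and $r=2$, equation~\eqref{eq:X} below shows that each row spans at most two dimensions modulo the fixed plane $W_o(0)$. So the rows lie on spheres that belong to the two-dimensional linear system $W_o(0)^\perp$. These are the special nets whose existence is left open in \cite[Section 8.1]{AF25a}.
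\end{remark}

We turn to smooth surfaces. An isothermic surface in $\Sp^3$, in conformal curvature line coordinates on a rectangle, is a smooth null vector field $y(u,v)\in\R^{4,1}$ with orthonormal derivatives $y_u,y_v$ and $y_{uv}=hy$. Its Laplace invariants are
\[
h_0=h,\qquad h_k=h_{k-1}-(\log|h_0\cdots h_{k-1}|)_{uv}.
\]
The Laplace sequence \emph{terminates after $m$ steps} if $h_0,\dots,h_{m-2}$ have no zeros and $h_{m-1}\equiv0$. The operators
\[
\nabla_u=\partial_u+t\,y\wedge y_u,\qquad \nabla_v=\partial_v-t\,y\wedge y_v
\]
commute, and exchanging $u$ and $v$ corresponds to $t\mapsto-t$. A \emph{polynomial Killing field} is a $\nabla$-parallel bivector field $\xi=\sum_k\xi_kt^k$ that is polynomial in $t$.

Let $\cX_m$ be the set of $\xi\in\Lambda^2\R^{4,1}[t]$ of degree $m$ without complex zeros such that
\[
\xi\wedge\xi=0,\qquad \ip\xi\xi=2t^{2m-1}+\text{lower terms}.
\]
For $\xi\in\cX_m$ the bivector $\xi_m$ is decomposable and null. Hence $\xi_m=y\wedge e$ with a unit vector $e$ and a null vector $y\perp e$, and $y$ is unique up to sign. The set $\cX_m$ is not empty: it contains $(t^my+t^{m-1}\hat y+e')\wedge e$, where $y,\hat y$ are null with $\ip y{\hat y}=1$, and $e,e'$ are orthonormal and orthogonal to both.

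\begin{theorem}\label{thm:smooth}
For smooth isothermic surfaces in $\Sp^3$ the following holds.
\begin{enumerate}
\item Suppose that the Laplace sequence terminates after $m$ steps. Then, after exchanging $u$ and $v$ if necessary, there is a polynomial Killing field with values in $\cX_m$ and $\xi_m=y\wedge y_u$. The $m$-th Laplace transform in the $u$-direction solves $x_{uu}=\rho(u)x$ with a finite-gap potential $\rho$.
\item Suppose that there is a polynomial Killing field $\xi\ne0$ of degree $m$ with $\xi\wedge\xi=0$. Then the sequence terminates after at most $m$ steps near each point of a dense open set.
\item Starting from any point of $\cX_m$, solve locally
\begin{equation}\label{eq:lax}
\xi_v=t\,[y\wedge n,\xi]\quad\text{on }u=0,\qquad\text{and then}\qquad \xi_u=t\,[\xi,\xi_m].
\end{equation}
Here $\xi_m=y\wedge e$, and the unit vector $n(v)\perp y,e$ is chosen freely and smoothly. Then $y$ is an isothermic surface with Killing field $\xi$. If $y(0,\cdot)$ is nowhere analytic, the sequence terminates after exactly $m$ steps near each point of a dense open set.
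\end{enumerate}
\end{theorem}

Modulo $y$, the vector $n$ ranges over a circle, so its choice is one arbitrary function of $v$. We will see that $y\wedge n=y\wedge y_v$, so a nowhere analytic function gives a nowhere analytic curve $y(0,\cdot)$. By (i), the construction (iii) yields locally all isothermic surfaces with terminating Laplace sequence.

\section{Lifts of isothermic nets}\label{sec:lift}

In this section we lift an isothermic net $P$ to a space of rational functions of $t$. Let $\cV$ be the space of parallel sections, that is, of maps $\phi\colon\Z^2\to V(t)$ with $\phi_q=\Gamma_{qp}\phi_p$. It has dimension $N+2$ over $K$ and carries a non-degenerate $K$-valued inner product. Parallel families are the same as $K$-subspaces of $\cV$.

Let $Y(p)\in\cV$ be the section with value $y_p$ at $p$. Evaluated at $o$ and at a fixed $t$, the vectors $Y(p)$ form a Calapso transform of $P$. We also define
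\[
L(p)=\{\phi\in\cV\mid \phi_p\in V[t]\},\qquad
B=\{\phi\in\cV\mid \phi_p\in\R y_p+t^{-1}R_\infty V\}.
\]
The lattices $L(p)$ are self-dual. We call the primes $1-t\alpha_i$ \emph{horizontal}.

\begin{lemma}\label{lem:lattices}
\begin{enumerate}
\item The module $B$ does not depend on $p$. We have $L(p)\cap B=\R Y(p)$ and $\chi(L(p),B)=1$.
\item For a finite connected set $\Sigma\ni p$ we have $\sum_{q\in\Sigma}L(q)=L(p)+\spn_\R Y(\Sigma)$. The intersection of this lattice with $B$ is $\spn_\R Y(\Sigma)$.
\item At a horizontal prime $\pi$, the localization $L(i,j)_\pi$ does not depend on $j$. At every other prime it does not depend on $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi_p=cy_p+x/t+O(t^{-2})$, then \eqref{eq:gamma} gives $\phi_q=-\ip x{y_p}y_q+O(1/t)$. So $B$ is well defined, and the rest of (i) is immediate.

For an edge $pq$, the values at $p$ of $L(q)$ are generated by $y_q/(1-t\gamma)$, by $(1-t\gamma)y_p$ and by $\{y_p,y_q\}^\perp$. The first generator is the value of $Y(q)$. Hence $L(p)+L(q)=L(p)+\R Y(q)$, and (ii) follows by induction and (i).

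Finally, $L(p)$ and $L(q)$ differ only at the prime $1-t\gamma$. Since $\alpha_i\ne\beta_j$, this gives (iii).
\end{proof}

By (iii) we have $L(i+1,j+1)\subset L(i+1,j)+L(i,j+1)$. By (ii), the map $Y$ is therefore a Q-net in the projective space of the \emph{real} vector space $\spn_\R Y(\Z^2)$. Since $\Gamma(0)$ is the identity, evaluation at $t=0$ is a linear map that sends $Y$ to $y$. We call $Y$ the \emph{Calapso lift} of $P$.

Next we follow the poles of a section along a parameter line. Fix a label $\gamma$. For $0\ne\phi\in\cV$, let $\nu_p(\phi)$ be the order of $\phi_p$ at $t=1/\gamma$. We call the first non-zero Laurent coefficient there the \emph{initial vector} of $\phi_p$.

\begin{lemma}\label{lem:order}
Let $pq$ be an edge with label $\gamma$.
\begin{enumerate}
\item We have $\nu_q(\phi)\ge\nu_p(\phi)-1$, with equality if and only if the initial vector of $\phi_p$ is not orthogonal to $y_q$. In this case the initial vector of $\phi_q$ is a multiple of $y_p$.
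\item If $P$ is regular and the order drops along $pq$, then it drops along every later edge with label $\gamma$ of the same row or column.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is read off from \eqref{eq:gamma}. Let $p'q'$ be the next edge with label $\gamma$. The initial vector of $\phi_{p'}$ lies on the null line $\Gamma_{p'q}(1/\gamma)P(p)$. This line differs from $P(q')$, so it is not orthogonal to $y_{q'}$. Hence the order drops again.
\end{proof}

\begin{lemma}\label{lem:independent}
If $P$ is regular, the vectors $Y(p)$ along a row or column are linearly independent over $\R$.
\end{lemma}

\begin{proof}
Let $i<k$ and $\gamma=\alpha_{k-1}$. The order of $Y(k,j)$ drops along the edge from $(k,j)$ to $(k-1,j)$. By Lemma~\ref{lem:order}, its pole order at $(i,j)$ is the number of edges with label $\gamma$ between $(i,j)$ and $(k,j)$. For $i\le l<k$, the pole order of $Y(l,j)$ at $(i,j)$ is smaller. So $Y(k,j)$ is not a real combination of these.
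\end{proof}

\begin{lemma}\label{lem:window}
Let $P$ be regular, let $(p_k)_{k\in\Z}$ be a row or column, and let $U\subset\cV$ be a $K$-subspace. If $U\cap L(p_k)\cap\dots\cap L(p_{k+l})$ is independent of $k$ for some $l\ge0$, then $U\cap L(p_k)$ is independent of $k$.
\end{lemma}

\begin{proof}
Consider an edge $pq$ of the line, with label $\gamma$, and put $\pi=1-t\gamma$. We have to show that $U\cap L(p)_\pi=U\cap L(q)_\pi$. If the labels are injective, these two modules are the localizations of the given intersection for $k\ll0$ and for $k\gg0$, so they agree.

Let the labels be periodic. Every $0\ne\phi\in U$ has a non-zero multiple in the given intersection, so $\nu_{p_k}(\phi)$ is bounded below. By Lemma~\ref{lem:order}(ii), the order can then drop in neither direction. Hence it is constant.
\end{proof}

\section{Laplace sequences of the lifts}\label{sec:laplace}

In this section $P$ is regular. We describe the Laplace transforms of $Y$ by linear algebra, adapting \cite[Section 5]{AF25a}. For finite intervals $I,J\subset\Z$ put
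\[
L(I,j)=\sum_{i\in I}L(i,j),\qquad E(I,j)=L(I,j)\cap B,\qquad H(I,J)=\bigcap_{j\in J}E(I,j),
\]
and abbreviate $H_{a,b}(i,j)=H([i,i+a],[j,j+b])$. By Lemmas~\ref{lem:lattices} and~\ref{lem:independent}, the vectors $Y(i,j)$ with $i\in I$ form a basis of $E(I,j)$, and
\begin{equation}\label{eq:chiI}
\chi(L(I,j),B)=|I|.
\end{equation}
For a non-empty interval $I'\subset I$ and any $j,j'$ we have
\begin{equation}\label{eq:support}
E(I',j)\cap E(I,j')\subset E(I',j').
\end{equation}
Indeed, $L(I',j')$ agrees with $L(I',j)$ at the horizontal primes and with $L(I,j')$ at all others.

\begin{lemma}\label{lem:H}
Suppose that $Y_{-k}$ exists.
\begin{enumerate}
\item We have $Y_{-k}(i,j)=H_{k,k}(i,j)$. If $k\ge1$, then $H_{k-1,k}(i,j)=0$. In the basis of $E([i,i+k],j)$, the first and the last coefficient of $Y_{-k}(i,j)$ are non-zero.
\item The net $Y_{-k}$ is non-degenerate if and only if $Y_{-k}(i,j)\ne Y_{-k}(i,j+1)$ everywhere, that is, if and only if all $H_{k,k+1}(i,j)$ vanish.
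\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction, the case $k=0$ being trivial. Since $Y_{-k+1}$ is non-degenerate,
\[
H_{k-1,k}(i,j)=H_{k-1,k-1}(i,j)\cap H_{k-1,k-1}(i,j+1)=0.
\]
By \eqref{eq:support}, an element of $H_{k,k}(i,j)$ whose first or last coefficient vanishes is therefore zero. In particular $\dim H_{k,k}(i,j)\le1$. The two lines that define $Y_{-k}(i,j)$ lie in $H_{k,k-1}(i,j)$ and $H_{k,k-1}(i,j+1)$, so their intersection lies in $H_{k,k}(i,j)$.

For (ii), assume that vertical neighbours in $Y_{-k}$ are distinct. Horizontal neighbours are distinct by (i). If $Y_{-k}(i,j+1)$ were on the line $Y_{-k}(i,j)\vee Y_{-k}(i+1,j)$, it would lie in $H_{k+1,k}(i,j)$. By \eqref{eq:support} it would then lie in $H_{k,k}(i,j)$, a contradiction. The other triples of vertices are treated in the same way.
\end{proof}

\begin{lemma}\label{lem:project}
If $P_{-k}$ exists, then $Y_{-k}$ exists and projects to $P_{-k}$, and one is Laplace degenerate if and only if the other is. If $P_{-k}$ is Goursat degenerate, then $Y_{-k-1}$ is Laplace degenerate.
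\end{lemma}

\begin{proof}
If $Y_{-k+1}$ projects to the non-degenerate net $P_{-k+1}$, then it is non-degenerate, and the projection is injective on the plane of each quad. So $Y_{-k}$ projects to $P_{-k}$. The points $Y_{-k}(i,j)$ and $Y_{-k}(i,j+1)$ lie on a common edge line of $Y_{-k+1}$, so they coincide if and only if their images do.

If $P_{-k}$ is Goursat degenerate, then $Y_{-k}$ is non-degenerate by Lemma~\ref{lem:H}(ii). The plane of each of its quads projects onto a line, so it meets the kernel of the projection in exactly one point. Each horizontal edge line projects to a point, so it also meets the kernel in exactly one point. Hence all horizontal edge lines between the columns $i$ and $i+1$ pass through the same point.
\end{proof}

This proof uses only that the projection is linear. It therefore applies to stereographic images of $P$ as well.

\section{Terminating Laplace sequences}\label{sec:term}

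We now prove Theorems~\ref{thm:main} and~\ref{thm:boundary}. The first step is to express splittings in terms of the lattices $L(p)$. A bar denotes the image in $\cV/W$. Since the $L(p)$ are self-dual, the lattices
\begin{equation}\label{eq:dual}
\overline{L(I,j)}\subset\cV/W\qquad\text{and}\qquad W^\perp\cap\bigcap_{i\in I}L(i,j)\subset W^\perp
\end{equation}
are dual, so each determines the other.

\begin{lemma}\label{lem:invariants}
A subspace $W\subset\cV$ is a splitting if and only if $W\cap L(i,j)$ is independent of $j$ and $W^\perp\cap L(i,j)$ is independent of $i$. In this case the Pl\"ucker polynomials $\xi_p$ can be scaled to form a parallel section $\xi$, and $S$ and the type $(m,m')$ do not depend on $p$. If $P$ is regular, then
\begin{equation}\label{eq:chiW}
\chi\big(W\cap L(I,j),W\cap B\big)=|I|-m .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:order}(i), we have $y_q\perp W_p(1/\gamma)$ if and only if $W\cap L(p)\subset L(q)$. Applying this to $W$ on vertical edges and to $W^\perp$ on horizontal edges proves the first claim.

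The wedge product of a basis of $W\cap L(i,j)$ does not depend on $j$. Its Hodge dual is the wedge product of a basis of $W^\perp\cap L(i,j)$, which does not depend on $i$. The Hodge star is parallel because $\det\Gamma_{qp}=1$. This gives $\xi$ and $S$.

At $p$, the module $W\cap B$ exceeds $W_p\cap t^{-1}R_\infty V$ by one dimension if $y_p\in W_p(\infty)$, and equals it otherwise. So \eqref{eq:degree} gives $\chi(W\cap L(p),W\cap B)=1-m$, where $m$ is computed at $p$. Hence $m$ does not depend on $j$. By (B2) we have $m=\chi(\overline{L(p)},\overline B)$, which does not depend on $i$ by \eqref{eq:dual}. The argument for $m'$ is symmetric. Finally, $\overline{L(I,j)}=\overline{L(i,j)}$, so \eqref{eq:chiW} follows from \eqref{eq:chiI} and (B2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
For a vertical edge $pq$ with label $\gamma$, condition \eqref{eq:split} for both orientations says that $W\cap L(p)=W\cap L(q)$. This concerns only the prime $1-t\gamma$, so by Lemma~\ref{lem:lattices}(iii) it does not depend on the column of the edge. Horizontal edges are analogous, which proves the first claim.

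For the second claim we use induction along the vertical axis. Suppose that $\ip{\xi_p}{\xi_p}=S$ and $y_q\perp W_p(1/\gamma)$, so that $W\cap L(p)\subset L(q)$. If some $\phi\in W\cap L(q)$ were not in $L(p)$, then the initial vector of $\phi_p$ would be a multiple of $y_q$, by Lemma~\ref{lem:order}(i). Thus $y_q$ would lie in $W_p(1/\gamma)\cap W_p(1/\gamma)^\perp$, contradicting $S(1/\gamma)\ne0$. Hence $W\cap L(p)=W\cap L(q)$, and $\ip{\xi_q}{\xi_q}=S$. On the horizontal axis we use $W^\perp$.
\end{proof}

For the rest of the section, $P$ is regular. We divide Theorem~\ref{thm:main} into three propositions about the lift.

\begin{proposition}\label{prop:converse}
Suppose that $P$ has a splitting of type $(m,m')$. Then $m\ge1$, the net $Y_{-m-1}$ does not exist, and $Y_{-m}$ is Laplace degenerate if it exists.
\end{proposition}

\begin{proof}
Let $I=[i,i+m]$. By \eqref{eq:chiW} and (B1) there is a non-zero $X\in W\cap L(I,0)\cap B$. The lattice $W\cap L(I,j)$ does not depend on $j$. At horizontal primes this follows from Lemma~\ref{lem:lattices}(iii), and at all other primes the lattice agrees with $W\cap L(i,j)$. Hence $X\in H(I,J)$ for every $J$.

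If $m=0$, this would give $P(i,j)=P(i,j+1)$, which is excluded. The other claims follow from Lemma~\ref{lem:H}(i).
\end{proof}

\begin{proposition}\label{prop:forward}
Suppose that $Y_{-m}$ is Laplace degenerate, with $Y_{-m}(i,j)=\R X_i$. Then $W=\spn_K\{X_i\mid i\in\Z\}$ is a splitting of type $(m,m')$ for some $m'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:H}(i), for all $i,j$ there are real numbers $b_k(i,j)$ with
\begin{equation}\label{eq:X}
X_i=\sum_{k=0}^m b_k(i,j)\,Y(i+k,j),\qquad b_0b_m\ne0 .
\end{equation}
With Lemma~\ref{lem:lattices}(ii), this gives
\[
L([i,i+m-1],j)+\R X_i=L([i,i+m],j)=L([i+1,i+m],j)+\R X_i .
\]
So $\overline{L([i,i+m-1],j)}$ does not depend on $i$. By \eqref{eq:dual} and Lemma~\ref{lem:window}, neither does $W^\perp\cap L(i,j)$.

For the vertical direction, choose $I$ so large that the $X_i$ with $[i,i+m]\subset I$ span $W$ over $K$. Let $J$ be any interval with $m+1$ elements. These $|I|-m$ vectors $X_i$ lie in $H(I,J)$, and they are independent over $\R$ by \eqref{eq:X}. On the other hand, let $I'\subset I$ have $m$ elements and let $j\in J$. Then $H(I,J)\cap E(I',j)=H(I',J)=0$ by \eqref{eq:support} and Lemma~\ref{lem:H}(i), so $\dim H(I,J)\le|I|-m$. Hence the $X_i$ form a basis of $H(I,J)$.

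Now consider the lattice
\[
G=W\cap\bigcap_{j\in J}L(I,j).
\]
The space of sections of $(G,W\cap B)$ is $H(I,J)$, and it spans $W$. By (B1), the lattice $G$ is generated by the $X_i$, so it does not depend on $J$.

It follows that $W\cap\bigcap_{j\in J}L(i,j)$ does not depend on $J$. At horizontal primes this is automatic, and at the other primes this lattice agrees with $G$. By Lemma~\ref{lem:window}, the lattice $W\cap L(i,j)$ does not depend on $j$. So $W$ is a splitting.

As in the proof of Proposition~\ref{prop:converse}, we now have $G=W\cap L(I,j)$ for every $j$. By (B1) we get $\chi(G,W\cap B)=|I|-m$, and \eqref{eq:chiW} identifies the type.
\end{proof}

\begin{proposition}\label{prop:both}
If $Y_{-m}$ and $Y_{m'}$ are Laplace degenerate, then the splitting $W$ of Proposition~\ref{prop:forward} has type $(m,m')$.
\end{proposition}

\begin{proof}
Write $Y_{m'}(i,j)=\R Z_j$. At a horizontal prime $\pi$, the vector $Z_j$ lies in $L(p)_\pi$ for every $p$, while $X_i$ lies in a sum of such lattices. At the other primes the roles are reversed. So $\ip{X_i}{Z_j}$ is a polynomial. It is $O(1/t)$ because both vectors lie in $B$, so it is zero.

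Therefore $W\subset\widetilde W:=\{Z_j\mid j\in\Z\}^\perp$. By Proposition~\ref{prop:forward} and its transpose, $W$ and $\widetilde W$ are splittings of types $(m,l')$ and $(l,m')$ for some $l,l'$. Proposition~\ref{prop:converse} gives $l\ge m$ and $l'\ge m'$. Since $W_p(\infty)\subset\widetilde W_p(\infty)$, the definition of the type gives $m-l'\ge l-m'$. Hence $l=m$ and $l'=m'$.
\end{proof}

Together with Lemma~\ref{lem:project} and the symmetry in $i$ and $j$, Propositions~\ref{prop:converse}--\ref{prop:both} prove Theorem~\ref{thm:main}.

\section{Terminating Laplace sequences in three-space}\label{sec:three}

In this section we prove Theorems~\ref{thm:curve} and~\ref{thm:sharp}. We first exclude degenerate splittings.

\begin{lemma}\label{lem:rank}
A splitting of a regular isothermic net in $\Sp^N$ has $S\ne0$ and rank $2\le r\le N$.
\end{lemma}

\begin{proof}
Let $pq$ be an edge with label $\gamma=1/\tau$, and put $\pi=1-t\gamma$. Suppose that $\nu_p(\phi)=\nu_q(\phi)=0$ and that $\phi_p(\tau)$ is null. Write
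\[
\phi_p=fy_q+gy_p+x,\qquad \phi_q=\pi fy_q+\pi^{-1}gy_p+x,\qquad x\perp y_p,y_q .
\]
The assumptions force in turn $g(\tau)=0$, $x(\tau)=0$, $f(\tau)\ne0$ and $g'(\tau)\ne0$. Hence $\ip\phi\phi=2\gamma fg+\ip xx$ has a simple zero at $\tau$.

If $S=0$, then $W\cap W^\perp\neq0$. This space is one-dimensional because $V$ is Lorentzian. Its intersection with $L(p)$ does not depend on $p$, by Lemma~\ref{lem:invariants}. A generator $\phi$ satisfies the assumptions above and $\ip\phi\phi=0$, which is impossible.

Clearly $r\ne0$. If $r=1$, then $\phi=\xi$ satisfies the assumptions on every horizontal edge. So $S(1/\alpha_i)=0$ for all $i$, and $(\alpha_i)$ must be periodic. For successive edges $pq$, $p'q'$ with the same label, \eqref{eq:split} gives $P(p)=\R\xi_q(\tau)$ and $P(q')=\R\xi_{p'}(\tau)$. Thus the row folds back, a contradiction. The same argument applies to $W^\perp$.
\end{proof}

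\begin{proof}[Proof of Theorem~\ref{thm:curve}]
By Lemma~\ref{lem:rank}, we have $S\neq0$, and one of $W$, $W^\perp$ has rank two. We have $\deg S\le2d_p$, and $2d_p\le m+m'-1$ unless $y_p\in W_p(\infty)\cap W_p(\infty)^\perp$. In that case the leading coefficient of $\xi_p$ is null, so $\deg S\le 2d_p-1=m+m'-1$.

(i) The bivector $\xi$ preserves every $L(p)$, vanishes on $W^\perp$, and satisfies $\xi^2=-S$ on $W$. We let $\mu$ act as $\xi$. Then $\cE_i=W\cap L(i,j)$ is a torsion-free module of rank one over the coordinate ring of the smooth curve $C$, that is, a line bundle.

Let $p=(i,j)$, $q=(i+1,j)$ and $\tau=1/\alpha_i$. The null vector $y_q$ of the Lorentzian plane $W_p(\tau)$ is an eigenvector of $\xi_p(\tau)$. Call its eigenvalue $\mu_i$. The quotient of $W\cap(L(p)+L(q))$ by $\cE_i$ is one-dimensional, and it is spanned by a section with residue $y_q$ at $p$. So $(t,\mu)$ acts on it as $(\tau,\mu_i)$, and $W\cap(L(p)+L(q))=\cE_i(c_i)$.

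Likewise, $y_p$ is an eigenvector of $\xi_q(\tau)$. Its eigenvalue is $-\mu_i$, because $\ip{\xi_qy_q}{y_p}=\ip{\xi_py_q}{y_p}$ by \eqref{eq:gamma}. Hence $\cE_i(c_i)=\cE_{i+1}(\bar c_i)$.

(ii) The points $P(i+1,j)$ and $P(i-1,j)$ are the two null lines of $W_p(1)$. Their eigenvalues $\mu_i$ and $-\mu_{i-1}$ are therefore opposite, so $c_i=c$ is constant.

The function $A+D\mu$ on $C$ has norm $(1-t)^n$, and it does not vanish at both $c$ and $\bar c$. After changing the sign of $D$ if necessary, its divisor is $n\bar c$. The endomorphism
\[
g=\mathrm{id}+\frac{2AD\,\xi+2D^2\xi^2}{(1-t)^n}
\]
of $\cV$ is the identity on $W^\perp$ and acts as $(A+D\mu)/(A-D\mu)$ on $W$. By (i), it maps $\cE_i$ to $\cE_{i+n}$. At the prime $1-t$, each $L(p)$ is the sum of its intersections with $W$ and $W^\perp$, since $S(1)\ne0$. At the other primes, $g$ maps each $L(p)$ into itself. Hence $gL(i,j)\subset L(i+n,j)$.

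It remains to look at $t=\infty$. The degrees of $A^2$ and $D^2S$ have different parity, so both are at most $n$. This gives $\deg AD\le n-m$ and $\deg D^2\le n-2m+1$. The assumptions force $d_p=m$, so $\xi_p$ has leading coefficient $y_p\wedge e$ with $e\perp y_p$. Therefore $t^{-m}\xi$ maps $B$ to sections of the form $x/t+O(t^{-2})$ with $x\perp y_p$, and it maps these into $t^{-1}B$. It follows that $gB\subset B$.

Thus $gY(i,j)\in L(i+n,j)\cap B=\R Y(i+n,j)$. At $t=0$ the map $g$ is the identity, so $P(i+n,j)=P(i,j)$.
\end{proof}

For Theorem~\ref{thm:sharp} we have to make sure that no Laplace transform degenerates too early. We call points of irreducible varieties \emph{independent and generic} over a field if no finite subfamily lies on a proper subvariety of the product that is defined over this field.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: the data.} By symmetry we may assume that $m\ge m'=d$. Let $e_1,e_2,e_3$ be orthonormal, and let $z$ be orthogonal to them with $\ip zz=-1$. Put $y_o=e_3+z$ and
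\[
\xi_o=e_1\wedge(t^de_2+2z)\ \text{ if } m=d+1,\qquad
\xi_o=e_1\wedge(fy_o+e_3-z)\ \text{ if } m=d.
\]
Here $f\in\mathbb Q[t]$ has degree $d$ and $f(1)<0<f(-3)$. In both cases $W_o$ has type $(m,m')$, and $S(1)<0<S(-3)$.

Let $\cC_o$ be the variety of pairs $(\tau,[w])$ with $\tau S(\tau)\ne0$ and $w$ a null vector of $W_o(\tau)$. Define $\cC'_o$ in the same way from $W_o^\perp$. Both are smooth. They are also irreducible over $\mathbb C$: the first is an open part of the curve $\mu^2=-S$, where $S$ has a zero of odd order, and the second is fibred in smooth conics.

The variety $\cC_o$ has real points for $\tau$ near $1$, and $\cC'_o$ has real points for $\tau$ near $-3$. Among these we choose points $(\tau_i,[w_i])\in\cC_o$ and $(\tau'_j,[w'_j])\in\cC'_o$, for $i,j\in\Z$, that are independent and generic over $\mathbb Q$. We attach them to the strips of quads with labels $\alpha_i=1/\tau_i>0$ and $\beta_j=1/\tau'_j<0$. These labels are pairwise distinct.

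\emph{Step 2: the net.} Call a strip \emph{free at $p$} if it does not separate $o$ from $p$. Suppose that the net has been constructed on the rectangle with corners $o$ and $p$. For the free strips put $w_i^p=\Gamma_{po}(\tau_i)w_i$ and $w_j'^p=\Gamma_{po}(\tau'_j)w'_j$.

The objects $y_p$, $W_p$ and $\Gamma_{po}$ are defined over the field generated by the points of the other strips. Over this field, the free strips give independent generic points of the varieties $\cC_p$ and $\cC'_p$ defined by $W_p$. The proof of Theorem~\ref{thm:boundary} applies on rectangles, so $W_p$ has the same spectral polynomial $S$. Hence $W_p(1)$ and $W_p(-3)^\perp$ each contain two distinct null lines. By genericity, $y_p$ and all $w_i^p$, $w_j'^p$ are pairwise non-orthogonal.

On the axes, we define the outward neighbour of $p$ to be $[w_i^p]$ or $[w_j'^p]$. This satisfies \eqref{eq:split}. At the prime $t-\tau_i$, the lattices $L(q)$ take only two values, one on each side of the strip. By construction, their sum is obtained by allowing the residue $w_i$ at $o$, or equivalently the residue $w_i^p$ at $p$. So for $p=(i_p,j_p)$ and an interval $I\ni i_p$ whose strips are free at $p$, the values at $p$ of $E(I,j_p)$ form the space
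\begin{equation}\label{eq:E}
E=\R y_p+\sum_{i,\,i+1\in I}\R\,\frac{w_i^p}{t-\tau_i}.
\end{equation}
In particular, the outward neighbours of $p$ are $[w_i^p]$ and $[w_j'^p]$ also away from the axes. Together with $P(p)$ they are three distinct points, so \eqref{eq:moutard} and \eqref{eq:a} complete them to a non-degenerate quad. By induction we obtain a regular isothermic net on $\Z^2$ with a splitting of type $(m,m')$.

Evaluating \eqref{eq:E} for $p=o$ at $t=0$ shows that the span of $y$ contains all $w_i$ and $w'_j$. By genericity it contains $W_o(\tau)$ and $W_o(\tau)^\perp$ for almost all $\tau$. So it is $V$, and $P$ lies in no $2$-sphere.

\emph{Step 3: the spaces $H(I,J)$.} Let $p$ be the vertex of $I\times J$ closest to $o$. All strips of $I\times J$ are free at $p$. By Lemma~\ref{lem:order}(i), the space $H(I,J)$ is cut out of \eqref{eq:E} by the $|J|-1$ conditions
\[
\ip{\phi(\tau'_j)}{w_j'^p}=0 .
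\]
The null vectors of $W_p(\tau)^\perp$ span this space for $\tau$ near $-3$. So by genericity, each condition lowers the dimension of any subspace that is defined by the previously used points and is not contained in $W_p$.

We claim that $y_p$ and any $m-1$ of the fractions in \eqref{eq:E} are independent over $\R$ modulo $W_p$. First, $y_p\notin W_p$, because $W_p(-3)$ is spacelike. By genericity it then suffices to show that $y_p$ and all fractions $w/(t-\tau)$ with $(\tau,[w])\in\cC_p$ span at least $m$ dimensions modulo $W_p$.

Let $g$ be a polynomial of large degree whose zeros are simple, real and close to $1$, and put $L'=L(p)+g^{-1}(W\cap L(p))$. The space $L'\cap B$ is spanned by $y_p$ and such fractions. Since $\deg g$ is large, $W\cap L'\cap B$ spans $W$. By (B1) and (B2), the image of $L'\cap B$ modulo $W$ has dimension at least $\chi(\overline{L'},\overline B)=\chi(\overline{L(p)},\overline B)=m$. This proves the claim.

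For $1\le k<m$ we draw two conclusions.
\begin{itemize}
\item[(a)] All $H_{k,k+1}(i,j)$ vanish. Indeed, $E$ has dimension $k+1\le m$ and meets $W_p$ trivially, and there are $k+1$ conditions.
\item[(b)] Evaluation at $t=0$ is injective on all $H_{k+1,k-1}(i,j)$. Here $\dim E=k+2$, and the image of $E$ contains three distinct null lines. So the kernel $E_0$ has dimension at most $k-1$. If $\phi\in E_0\cap W_p$, then $\phi\cdot(t-\tau_i)/t\in W_p$ is a combination of $y_p$ and only $k$ of the fractions, so $\phi=0$. Hence the $k-1$ conditions cut $E_0$ down to zero.
\end{itemize}

\emph{Step 4: the Laplace sequence.} Suppose that $P_{-k}$ exists, with $1\le k<m$. By (a) and Lemma~\ref{lem:H}, the net $Y_{-k}$ is non-degenerate, and its quad at $(i,j)$ lies in $H_{k+1,k-1}(i,j+1)$. By (b), the net $P_{-k}$ is non-degenerate. So $P_{-m}$ exists, and it is Laplace degenerate by Theorem~\ref{thm:main}.

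Steps 3 and 4 did not use the rank of $W$, so they also apply to the forward direction, with $W$ and $W^\perp$ exchanged. Finally, we obtain a net in $\R^3$ by projecting from a point of $\Sp^3$ outside the countably many planes of the quads of the nets $P_k$, $-m<k<m'$.
\end{proof}

\section{Smooth isothermic surfaces}\label{sec:smooth}

In this section we prove Theorem~\ref{thm:smooth}. The role of the Calapso lift is played by the identity $\nabla_u\nabla_vy=hy$, which holds for all $t$. As far as the invariants are defined, put
\[
x_0=y,\qquad x_{k+1}=\nabla_ux_k-(\log|h_0\cdots h_{k-1}|)_u\,x_k,
\]
and define $z_k$ in the same way with $v$ in place of $u$. At $t=0$ these are the classical Laplace transforms. By induction,
\begin{equation}\label{eq:cascade}
\nabla_vx_{k+1}=h_kx_k,\qquad\nabla_uz_{k+1}=h_kz_k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}(ii)]
The complex zeros in $t$ of a parallel field do not depend on the point. After dividing by them, we may assume that $\xi$ has none.

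We first determine $\xi_m$ where it is non-zero. It commutes with $y\wedge y_u$ and $y\wedge y_v$. So it preserves $\R y$, and it induces on the Euclidean $3$-space $y^\perp/y$ a skew map with the two eigenvectors $y_u$, $y_v$. This map is zero, and then $\xi_my=0$. Hence $\xi_m=y\wedge e$ with $e\perp y$.

From $\xi_m\wedge\xi_{m-1}=0$ we get $\xi_{m-1}y\equiv ce$ modulo $y$, for some function $c$. Modulo $y\wedge V$, the coefficients of $t^m$ in $\nabla_u\xi=\nabla_v\xi=0$ read
\[
(1+c)\,y_u\wedge e\equiv0,\qquad(1-c)\,y_v\wedge e\equiv0 .
\]
So $c=\pm1$, and in particular $m\ge1$. The polynomial $\ip\xi\xi=2c\ip ee t^{2m-1}+\cdots$ is independent of the point. Therefore $\xi_m$ vanishes nowhere, and $c$ and $\ip ee$ are constant. After exchanging $u$ and $v$ if necessary and scaling, we have $\xi_m=y\wedge y_u$.

At each point, let $W\subset V(t)$ be the subspace with Pl\"ucker polynomial $\xi$, and put
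\[
Q=\{\xi\wedge\phi\mid\phi\in V[t],\ \deg(\xi\wedge\phi)<m\}.
\]
This is the space of those sections of the quotient bundle $V/W$ that vanish at $\infty$. That bundle is generated by its sections and has degree $m$, so $\dim Q=m$.

The coefficient of $t^{m-1}$ of an element of $Q$ has the form $y\wedge y_u\wedge w$, and is annihilated by $y\wedge y_u$. So $\nabla_u$ preserves $Q$. Since $\xi\wedge y\in Q$, we obtain
\begin{equation}\label{eq:Q}
\xi\wedge\nabla_u^ky\in Q\qquad\text{for all }k\ge0 .
\end{equation}

Suppose that $h_0,\dots,h_{m-1}$ have no zeros on some open set. The $m+1$ elements $\xi\wedge x_0,\dots,\xi\wedge x_m$ of $Q$ are dependent over $\R$. So on a smaller open set there are $k\le m$ and smooth real functions $b_0,\dots,b_k$, with $b_k=1$, such that $\sum_{l\le k}b_l\,\xi\wedge x_l=0$ while the $\xi\wedge x_l$ with $l<k$ are independent. Applying $\nabla_v$ gives
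\[
b_0\,\xi\wedge y_v+\sum_{l<k}(\partial_vb_l+h_lb_{l+1})\,\xi\wedge x_l=0 .
\]
Since $\xi\wedge y_v$ has degree $m$, we get $b_0=0$, and then successively $b_1=\dots=b_k=0$. This contradiction shows that every open set contains an open subset on which the sequence terminates after at most $m$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}(i)]
We have $\ip{x_k}{z_l}=0$ whenever $|k-l|\le1$. This is clear for $k,l\le1$. If it holds for $k,l\le n$, then \eqref{eq:cascade} gives
\[
\ip{x_{n+1}}{z_n}=-h_{n-1}\ip{x_n}{z_{n-1}}=0,
\]
likewise $\ip{x_n}{z_{n+1}}=0$, and then $\ip{x_{n+1}}{z_{n+1}}=-h_n\ip{x_n}{z_n}=0$.

Put $X=x_m$ and $Z=z_m$. Then $\nabla_vX=\nabla_uZ=0$ and $\ip XZ=0$, so all $\nabla_u^kX$ are orthogonal to all $\nabla_v^lZ$. Since $\dim V=5$, the polynomials $X\wedge\nabla_uX\wedge\nabla_u^2X$ and $Z\wedge\nabla_vZ\wedge\nabla_v^2Z$ cannot both be non-zero at the same point. Whether the first vanishes depends only on $u$, and whether the second vanishes depends only on $v$. So one of them vanishes identically, and we may assume that it is the first.

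Put $\xi=X\wedge\nabla_uX$. Then $\nabla_v\xi=0$, and $\nabla_u\xi$ is a multiple of $\xi$ over $K$. By induction on $l$,
\begin{align*}
\nabla_u^{2l+1}y&=(-2t)^l(y_u+c_ly)+O(t^{l-1}),\\
\nabla_u^{2l+2}y&=(-2t)^l(-ty+w_l)+O(t^{l-1}),\qquad\ip{w_l}y=-1,
\end{align*}
with $c_l$ and $w_l$ independent of $t$. The vectors $X$, $\nabla_uX$, $\nabla_u^2X$ have expansions of the same form as $\nabla_u^my$, $\nabla_u^{m+1}y$, $\nabla_u^{m+2}y$. After multiplication by a constant, we thus have $\xi=t^my\wedge y_u+\cdots$ and $\ip\xi\xi=2t^{2m-1}+\cdots$.

Write $\xi=f\xi'$, where $f$ is monic and $\xi'$ has no zeros. On a dense open set, $\deg f$ is locally constant and $f$ is smooth. There $\nabla\xi'=\omega\xi'$ for a one-form $\omega$, which is polynomial in $t$ because $\xi'$ has no zeros. Now $d\ip{\xi'}{\xi'}=2\omega\ip{\xi'}{\xi'}$, and $\ip{\xi'}{\xi'}$ has constant leading coefficient. Comparing degrees gives $\omega=0$.

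So $\xi'$ is a Killing field of degree $m-\deg f$, and part (ii) forces $f=1$. By continuity $\xi$ is parallel everywhere, and hence it takes values in $\cX_m$.

Finally, $X\wedge\nabla_u^2X=0$ and $X$ has no zeros. The expansions above give $\nabla_u^2X=(\rho-2t)X$ with a real function $\rho$, which is independent of $v$. The function $U=\ip XX$ is a polynomial of degree $m-1$ in $t$ with constant leading coefficient, and
\[
U_{uuu}=4(\rho-2t)U_u+2\rho_uU .
\]
The existence of such a polynomial solution means that $\rho$ solves a stationary KdV equation, which is the defining property of finite-gap potentials \cite{GH03}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}(iii)]
We first check that \eqref{eq:lax} can be solved in $\cX_m$. Up to scale, the decomposable $\xi$ of degree $m$ without zeros are the morphisms of degree $m$ from the projective line to the Grassmannian. Morphisms from the projective line to a variety with globally generated tangent bundle form a smooth scheme \cite[Section II.1]{Kol96}. So these $\xi$ form an analytic manifold, whose tangent vectors are the $\dot\xi$ of degree at most $m$ with $\xi\wedge\dot\xi=0$.

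In this manifold, $\cX_m$ is given by $\ip{\xi_m}{\xi_m}=0$ and $\ip{\xi_m}{\xi_{m-1}}=1$. The variations $(1+\varepsilon)\xi$ and $(1+\varepsilon t)^m\xi\big(t/(1+\varepsilon t)\big)$ show that this level set is regular. For $\eta\in y\wedge y^\perp$, the polynomial $\dot\xi=t[\eta,\xi]$ has degree at most $m$ and satisfies $\xi\wedge\dot\xi=0$ and $\ip\xi{\dot\xi}=0$. So it is tangent to $\cX_m$.

Extend $y$, $e$, $n$ from $u=0$ as solutions of $w_u=\xi_{m-1}w$. This preserves their inner products. It also preserves the relation $\xi_m=y\wedge e$, since $\partial_u\xi_m=[\xi_{m-1},\xi_m]$. From $\xi_m\wedge\xi_{m-1}=0$ and $\ip{\xi_m}{\xi_{m-1}}=1$ we get $y_u\equiv e$ modulo $y$. So $\xi_m=y\wedge y_u$, and $y_u$ is a unit vector.

Put $\eta=y\wedge n$ and $\zeta=\xi_v-t[\eta,\xi]$. Since $[\eta,\xi_m]=0$ and $\eta_u=[\xi_{m-1},\eta]$, the polynomial $\zeta$ has degree at most $m$, and
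\[
\zeta_m=\partial_v\xi_m+\eta_u,\qquad \zeta_u=t[\zeta,\xi_m]+t[\xi,\zeta_m].
\]
This is a linear equation for $\zeta$, and $\zeta$ vanishes on $u=0$. Hence $\zeta=0$. In particular,
\[
0=\zeta_m=(y_v-n)\wedge y_u+y\wedge(y_{uv}+n_u).
\]
Applying this bivector to $y$ gives $\ip{y_u}{y_v}=0$. Reducing it modulo $y$ then gives $y_v\equiv n$. So $y_u,y_v$ are orthonormal and $\eta=y\wedge y_v$, and $\zeta_m=0$ becomes $y\wedge y_{uv}=0$. Thus $y$ is isothermic, with Killing field $\xi$.

By (ii), the sequence terminates after at most $m$ steps on a dense open set. Suppose that it terminates after $k<m$ steps on some rectangle. The proof of (i) yields a Killing field $\tilde\xi$ of degree $k$, and there are two cases.

In the first case, $\tilde\xi$ is a multiple of $X\wedge\nabla_uX$ with $X=x_k$ and $\nabla_u^2X=(\rho-2t)X$. At each point, the real span of all $\nabla_u^lX$ is then closed under multiplication by $t$. By \eqref{eq:Q} its wedge product with $\xi$ has bounded degree, so this product is zero. Hence $\tilde\xi$ is a multiple of $\xi$ over $K$. This is impossible, since $\xi$ has no zeros and $k<m$.

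In the second case we may normalize $\tilde\xi_k=y\wedge y_v$. Then $\xi_v=t[\tilde\xi_k,\xi]$ and $\tilde\xi_v=t[\tilde\xi_k,\tilde\xi]$ form a polynomial system of ordinary differential equations. So $\xi$ is analytic in $v$ on the rectangle. The $u$-flow on $\cX_m$ is analytic, so $y(0,\cdot)$ is analytic on an interval, contrary to the assumption.
\end{proof}

\section{Concluding remarks}\label{sec:outlook}

\subsection{The additional step}
Affolter and Fairley observed that a discrete Laplace sequence may end one step later than its smooth counterpart. For isothermic nets, the reason is visible at $t=\infty$. In the smooth theory the Killing equation forces $\xi_m=y\wedge y_u$, so $y$ lies in both $W(\infty)$ and $W(\infty)^\perp$. In the discrete theory the position of $y_o$ relative to $W_o(\infty)$ is free. The two ends of the sequence differ exactly when $y_o$ lies in one of these two spaces and not in the other.

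\subsection{Open questions}
The classification does not cover nets that fold back, or labellings that are neither injective nor periodic. It does cover constant cross-ratio, but our proof of Theorem~\ref{thm:sharp} uses generic labels. We have not shown that every length is attained with cross-ratio exactly $-1$.

Theorem~\ref{thm:curve} closes the rows independently of the free parameters, which remain available for closing the columns. In genus one, this two-step procedure produces the tori of \cite{BHS23,HS24}. Which spectral curves of higher genus belong to isothermic tori?

\end{document}
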